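\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathscr N}
\newcommand{\Sz}{\mathbf{S}_0}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Biaxiality from the second variation]{Biaxiality from the second variation in a 2D Landau-de Gennes model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Canevari: at low temperature, minimizers of the
Landau-de Gennes energy on a planar domain do not vanish, and they are maximally biaxial if the
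boundary datum is homotopically non trivial. The proof rests on one identity for the second variation
along five explicit fields which vanish on the boundary. It applies to every stable solution, and the
temperature threshold does not depend on the domain or on the boundary datum.
\end{abstract}

\subjclass[2020]{35J47, 35J61, 35B35, 76A15.}
\keywords{Landau-de Gennes model, $Q$-tensor, biaxiality, second variation.}
\maketitle

\section{Introduction}

The Landau-de Gennes theory describes the orientational order of a nematic liquid crystal by a map with
values in the five-dimensional space
\[
 \Sz := \left\{ Q\in M_3(\R) \colon Q^T = Q, \ \tr Q = 0 \right\},
\]
endowed with the scalar product $P\cdot Q := \tr(PQ)$. The state $Q = 0$ is isotropic. A non-zero
tensor is uniaxial if it has a repeated eigenvalue, and biaxial otherwise. The degree of biaxiality is
measured by
\[
 \beta(Q) := 1 - 6\,\frac{(\tr Q^3)^2}{\abs{Q}^6} \in [0, \, 1] ,
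\]
and a map is called \emph{maximally biaxial} if $\beta = 1$ at some point.

Let $\Omega\subset\R^2$ be a smooth, bounded, connected open set, not necessarily simply connected.
We consider the energy
\begin{equation} \label{energy}
 E_\varepsilon(Q) := \int_\Omega \left\{ \frac12\abs{\nabla Q}^2 + \frac{1}{\varepsilon^2} f(Q) \right\},
 \qquad f(Q) := k - \frac a2 \abs{Q}^2 - \frac b3 \tr Q^3 + \frac c4 \abs{Q}^4 ,
\end{equation}
where $a, \, b, \, c > 0$ and the constant $k$ plays no role. The coefficient $a = \alpha(T_* - T)$ grows
as the temperature $T$ decreases, so low temperatures correspond to large values of
\[
 t := \frac{ac}{b^2} .
\]
(Other numerical factors in front of $b$ and $c$, as in the introduction of \cite{Can}, only multiply $t$
by a constant.) The minimizers of $f$ form the vacuum manifold (see \cite{MZ})
\[
 \NN := \left\{ s_*\left(n^{\otimes 2} - \frac13\Id\right) \colon n\in S^2 \right\},
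 \qquad s_* := \frac{b + \sqrt{b^2 + 24ac}}{4c} ,
\]
whose elements have norm $\kappa := \sqrt{2/3}\,s_*$. We minimize $E_\varepsilon$ among the maps in
$H^1(\Omega, \, \Sz)$ whose trace is a given smooth map $g\colon\partial\Omega\to\NN$. The datum $g$ is
\emph{homotopically trivial} if it has a continuous extension $\overline\Omega\to\NN$.

A non trivial datum forces a defect. In its core, the material might either melt into the isotropic
state or become biaxial. The second scenario was proposed by Lyuksyutov \cite{Lyu} and observed
numerically by Schopohl and Sluckin \cite{SS}. Canevari \cite[Theorem~1.1]{Can} proved that it is the one
chosen by minimizers, when $t$ is large and $\varepsilon$ is small. His argument bounds from below the
energy of a map which vanishes somewhere, by the coarea formula and a version of Sandier's ball
construction \cite{Sand}. This bound is then compared with the energy of a biaxial competitor, whose
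leading logarithmic term has to match it exactly.

Contreras and Lamy \cite{CL} obtained a three-dimensional analogue, and suggested that their method
might simplify the planar proof. They first keep the zeros away from the boundary, using the convergence
theory of \cite{MZ}. Then, a blow-up and a blow-down lead to a minimizing harmonic map into $S^4$, to which
the regularity theorem of Schoen and Uhlenbeck \cite{SU} applies. Further three-dimensional results are
found in \cite{HMP, DMP, FWW}. For a subquadratic elastic energy in the plane, isotropic points are
excluded away from the boundary in \cite{CMS}.

Our purpose is to prove Canevari's theorem by a direct computation. In order to state it with explicit
conditions, let $G_0\colon\overline\Omega\to\Sz$ be the harmonic extension of $g/\kappa$. Fix $\Lambda > 0$
such that $\abs{\nabla G_0}\leq\Lambda$ in $\Omega$, and such that each point of $\partial\Omega$ lies on
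the boundary of an open disk of radius $1/\Lambda$ disjoint from $\Omega$. The number $\Lambda$ depends only
on $\Omega$ and on the line field prescribed on $\partial\Omega$.

\begin{theor} \label{thm: main}
There is an absolute constant $t_0$ with the following property. If
\[
 t \geq t_0 \qquad \textrm{and} \qquad 0 < \varepsilon \leq \varepsilon_0 := \frac{b}{\Lambda\sqrt{6c}} ,
\]
then every minimizer $Q_\varepsilon$ of \eqref{energy} with boundary datum $g$ satisfies
\[
 \min_{\overline\Omega}\abs{Q_\varepsilon} \geq \frac\kappa2 > 0 .
\]
If, in addition, $g$ is not homotopically trivial, then $Q_\varepsilon$ is maximally biaxial.
\end{theor}

This contains \cite[Theorem~1.1]{Can}. Here $t_0$ is independent of $\Omega$ and $g$, and $\varepsilon_0$ is
independent of the temperature. Moreover, minimality is used only through the second variation. By a
\emph{stable solution} we mean a critical point of $E_\varepsilon$ in $H^1(\Omega, \, \Sz)$, with trace $g$,
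at which the second variation is non negative on $H^1_0(\Omega, \, \Sz)$.

\begin{prop} \label{prop: modulus}
There is an absolute constant $C$ such that, for $t > 1$ and $\varepsilon\leq\varepsilon_0$, every stable
solution $Q$ satisfies
\[
 0 \leq 1 - \frac{\abs{Q}^2}{\kappa^2} \leq \frac{C}{(\log t)^{1/4}} \qquad \textrm{in } \overline\Omega .
\]
\end{prop}

Let us describe the proof. As in \cite{Can, CL}, the starting point is that, for large $t$, the rescaled
potential is close to the Ginzburg-Landau potential $\frac14(1 - \abs{u}^2)^2$ on $\Sz\simeq\R^5$. A
classical way to exploit stability for sphere-valued harmonic maps is to sum the second variation over the
conformal fields $e - (u\cdot e)u$, with $e$ in an orthonormal basis. This idea is due to Leung \cite{Leung}
and to Schoen and Uhlenbeck \cite{SU}; see \cite{KS} for later developments, and \cite{LZ} for a summation
over different fields in the complex Ginzburg-Landau equation. The conformal fields do not vanish on the
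boundary. We correct them by infinitesimal rotations, and use
\[
 \big\{ e - (u\cdot e)u \big\} + \big\{ (u\cdot e)G - (u\cdot G)e \big\} ,
\]
where $G$ extends the boundary datum. For these fields the sum is a divergence plus terms of the right sign,
up to a small error (Lemma~\ref{lemma: identity}). To our knowledge this identity is new. The usual
logarithmic cut-off then gives Proposition~\ref{prop: modulus}, at all points at once, whether or not they
are close to the boundary. No energy asymptotics, compactness argument or theory of harmonic maps is
needed. The only results we take for granted are linear elliptic regularity, the maximum principle and the
interior gradient estimate for Poisson's equation.

Section~\ref{sect: setting} contains the rescaling and two standard bounds. Proposition~\ref{prop: modulus}
and Theorem~\ref{thm: main} are proved in Section~\ref{sect: biaxial}.

\section{Setting of the problem and preliminaries}
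\label{sect: setting}

From now on, $\varepsilon\leq\varepsilon_0$ and $Q$ is a stable solution. Since $H^1(\Omega)$ embeds in
$L^p(\Omega)$ for every finite $p$ and $f$ is a polynomial, elliptic regularity shows that $Q$ is smooth on
$\overline\Omega$. The letter $C$ stands for absolute constants, and $O(\eta)$ for quantities bounded in
norm by $C\eta$.

\subsection{Rescaling}

Set
\[
 \eta := \frac{b}{\sqrt6\,c\kappa} = \frac{2}{1 + \sqrt{1 + 24t}} , \qquad
 \ell := \frac{\varepsilon}{\kappa\sqrt c} ,
\]
so that $0 < \eta < \min\{1, \, (6t)^{-1/2}\}$. On the domain $U := \ell^{-1}\Omega$, define
\[
 u(x) := \kappa^{-1} Q(\ell x), \qquad G(x) := G_0(\ell x) .
\]
The equation $2cs_*^2 = bs_* + 3a$ gives $a/(c\kappa^2) = 1 - \eta$. Hence, up to an additive constant,
$\kappa^{-2}E_\varepsilon(Q)$ is equal to $\int_U \{\frac12\abs{\nabla u}^2 + F(u)\}$, where
\begin{equation} \label{F}
 F(u) := \frac14\left(1 - \abs{u}^2\right)^2 + \eta\left(\frac12\abs{u}^2 - \frac{\sqrt6}{3}\tr u^3\right) .
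\end{equation}
Therefore $\Delta u = DF(u)$ in $U$, the derivatives of $F$ being taken in $\Sz$, and
\begin{equation} \label{stability}
 \int_U \left\{ \abs{\nabla\varphi}^2 + \varphi\cdot D^2F(u)\varphi \right\} \geq 0
 \qquad \textrm{for all } \varphi\in H^1_0(U, \, \Sz) .
\end{equation}
The condition $\varepsilon\leq\varepsilon_0$ is equivalent to $\ell\Lambda\leq\eta$. In particular, every
point of $\partial U$ lies on the boundary of an open unit disk disjoint from $U$. We also have
\begin{equation} \label{G}
 \Delta G = 0, \quad \abs{G}\leq 1, \quad \abs{\nabla G}\leq\eta \quad \textrm{in } U, \qquad
 u = G, \quad \abs{G} = 1 \quad \textrm{on } \partial U ,
\end{equation}
where the bound on $\abs{G}$ comes from the maximum principle.

\subsection{Uniform bounds}

The next lemma is well known (compare \cite{BBH, MZ}). We include the proof, to show that the constant does
not depend on the domain.

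\begin{lemma} \label{lemma: bounds}
We have $\abs{u}\leq 1$ and $\abs{\nabla u}\leq C$ in $U$.
\end{lemma}

\begin{proof}
The discriminant of the characteristic polynomial of $u$ is $\frac12\abs{u}^6 - 3(\tr u^3)^2$. It is non
negative, so $\sqrt6\tr u^3\leq\abs{u}^3$ and
\[
 \frac12\Delta\abs{u}^2 \geq u\cdot DF(u) \geq \abs{u}^2\left(\abs{u} - 1\right)\left(\abs{u} + 1 - \eta\right) .
\]
The right-hand side is positive where $\abs{u} > 1$. Thus $\abs{u}$ has no interior maximum larger than $1$,
and $\abs{u}\leq 1$.

Let $v := (u - G)\cdot e$, for a unit vector $e\in\Sz$. Then $\abs{v}\leq 2$ and $\abs{\Delta v}\leq C$ in
$U$, and $v = 0$ on $\partial U$. Given an exterior unit disk $B(y, \, 1)$, consider
$\psi(x) := M(1 - \abs{x - y}^{-2})$. On $U\cap B(y, \, 2)$ we have $\psi\geq 0$ and $-\Delta\psi\geq M/4$,
while $\psi = 3M/4$ on $\partial B(y, \, 2)$. For a large absolute constant $M$, the maximum principle yields
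\[
 \abs{v(x)} \leq \psi(x) \leq 2M\left(\abs{x - y} - 1\right) \qquad \textrm{in } U\cap B(y, \, 2) .
\]
Choosing the disk at a boundary point nearest to $x$, we obtain $\abs{v(x)}\leq 2M\dist(x, \, \partial U)$
when this distance is less than $1$. The same bound is trivial at the other points. Now we use the interior
estimate \cite[Section~3.4]{GT}
\[
 \abs{\nabla v(x)} \leq C\Big( r^{-1}\sup_{B(x, \, r)}\abs{v} + r\sup_{B(x, \, r)}\abs{\Delta v} \Big) ,
 \qquad B(x, \, r)\subseteq U ,
\]
with $r := \min\{1, \, \dist(x, \, \partial U)\}$. It gives $\abs{\nabla v}\leq C$, and the lemma follows from
\eqref{G}.
\end{proof}

\section{Stability and biaxiality}
\label{sect: biaxial}

\subsection{An estimate from the second variation}

Let $e_1, \, \ldots, \, e_5$ be an orthonormal basis of $\Sz$, and $u_i := u\cdot e_i$. We define
\[
 m := 1 - \abs{u}^2, \qquad z := 1 - u\cdot G, \qquad W_i := z\,e_i + u_i\,(G - u) .
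\]
By \eqref{G} and Lemma~\ref{lemma: bounds}, we have $0\leq m\leq 1$ and $0\leq z\leq 2$, and
$\abs{W_i}$, $\abs{\nabla m}$, $\abs{\nabla z}$ are bounded by $C$. Moreover, $m$, $z$ and $W_i$ all vanish on
$\partial U$. Let $L := -\Delta + D^2F(u)$ be the linearized operator.

\begin{lemma} \label{lemma: identity}
Set $X := 2m\nabla z - z\nabla m$. Then, pointwise in $U$,
\begin{equation} \label{identity}
 \sum_{i = 1}^5 W_i\cdot LW_i = \dv X - \frac12\abs{\nabla m}^2 - 2m^2 - 2mz - m^3 + O(\eta) .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{F}, the equation reads $\Delta u = -mu + O(\eta)$. Together with \eqref{G} and
Lemma~\ref{lemma: bounds}, this gives
\begin{equation} \label{Laplacians}
 \Delta z = m(1 - z) + O(\eta), \qquad \Delta m = -2\abs{\nabla u}^2 + 2m(1 - m) + O(\eta)
\end{equation}
and, by the product rule,
\[
 \Delta W_i = -mW_i + m(e_i + u_i u) - 2\sum_{j = 1}^2 \partial_j u_i\,\partial_j u + O(\eta) .
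\]
Since $u\cdot(G - u) = m - z$, we have $u\cdot W_i = mu_i$. Hence
\[
 D^2F(u)W_i = -mW_i + 2(u\cdot W_i)u + O(\eta) = -mW_i + 2mu_i u + O(\eta) ,
\]
and subtracting the last two formulae we find
\begin{equation} \label{LW}
 LW_i = 2\sum_j \partial_j u_i\,\partial_j u - m(e_i - u_i u) + O(\eta) .
\end{equation}

We multiply \eqref{LW} by $W_i$ and sum over $i$. For the second term,
\[
 \sum_i W_i\cdot(e_i - u_i u) = 5z + (m - z) - m(1 - m) = 4z + m^2 .
\]
For the first one, we use $u\cdot\partial_j u = -\frac12\partial_j m$ and
$G\cdot\partial_j u = -\partial_j z + O(\eta)$:
\begin{align*}
 2\sum_{i, \, j} \partial_j u_i \, (W_i\cdot\partial_j u)
 &= 2z\abs{\nabla u}^2 + 2\sum_j (u\cdot\partial_j u)\big((G - u)\cdot\partial_j u\big) \\
 &= 2z\abs{\nabla u}^2 + \nabla m\cdot\nabla z - \frac12\abs{\nabla m}^2 + O(\eta) .
\end{align*}
Thus,
\[
 \sum_i W_i\cdot LW_i = 2z\abs{\nabla u}^2 + \nabla m\cdot\nabla z - \frac12\abs{\nabla m}^2 - 4mz - m^3 + O(\eta) .
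\]
On the other hand, \eqref{Laplacians} implies
\[
 \dv X = \nabla m\cdot\nabla z + 2m\Delta z - z\Delta m
 = 2z\abs{\nabla u}^2 + \nabla m\cdot\nabla z + 2m^2 - 2mz + O(\eta) .
\]
The difference of these two equalities is \eqref{identity}.
\end{proof}

In the following estimate, the cut-off function is not required to vanish on $\partial U$.

\begin{prop} \label{prop: integral}
Every Lipschitz function $\chi\colon\R^2\to\R$ satisfies
\begin{equation} \label{integral}
 \int_U \chi^2 m^2 \leq C\int_U \left\{ \abs{\nabla\chi}^2 + \eta\chi^2 \right\} .
\end{equation}
\end{prop}

\begin{proof}
As $W_i = 0$ on $\partial U$, we may take $\varphi = \chi W_i$ in \eqref{stability}. We write
$\abs{\nabla(\chi W_i)}^2 = \abs{W_i}^2\abs{\nabla\chi}^2 + \nabla(\chi^2W_i)\cdot\nabla W_i$ and integrate by
parts, to obtain
\[
 0 \leq \int_U \left\{ \abs{W_i}^2\abs{\nabla\chi}^2 + \chi^2\,W_i\cdot LW_i \right\} .
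\]
Sum over $i$, apply Lemma~\ref{lemma: identity}, and discard the non positive terms $-2mz$ and $-m^3$. This
yields
\[
 \int_U \chi^2\left\{ 2m^2 + \frac12\abs{\nabla m}^2 \right\}
 \leq \int_U \chi^2\dv X + C\int_U \left\{ \abs{\nabla\chi}^2 + \eta\chi^2 \right\} .
\]
The field $X$ vanishes on $\partial U$, and $\abs{X}\leq C(m + \abs{\nabla m})$. By Young's inequality,
\[
 \int_U \chi^2\dv X = -2\int_U \chi\,\nabla\chi\cdot X
 \leq \int_U \chi^2\left\{ m^2 + \frac12\abs{\nabla m}^2 \right\} + C\int_U \abs{\nabla\chi}^2 ,
\]
and \eqref{integral} follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: modulus}}

Fix $x_0\in U$, set $R := \eta^{-1/4} > 1$, and define
\[
 \chi(x) := \begin{cases}
  1 & \textrm{if } \abs{x - x_0}\leq 1 \\
  1 - \log\abs{x - x_0}/\log R & \textrm{if } 1 < \abs{x - x_0} < R \\
  0 & \textrm{if } \abs{x - x_0}\geq R .
 \end{cases}
\]
Extend $m$ by zero outside $U$. By Proposition~\ref{prop: integral},
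\[
 \int_{B(x_0, \, 1)} m^2 \leq C\left( \frac{2\pi}{\log R} + \pi\eta R^2 \right)
 = C\left( \frac{8\pi}{\abs{\log\eta}} + \pi\eta^{1/2} \right) \leq \frac{C}{\abs{\log\eta}} .
\]
Since $m$ vanishes on $\partial U$, its extension is Lipschitz on $\R^2$, with an absolute constant
$K\geq 1$. Hence $m\geq m(x_0)/2$ on the disk of center $x_0$ and radius $m(x_0)/(2K) \leq 1$, and we deduce
\[
 \frac{\pi\,m(x_0)^4}{16K^2} \leq \frac{C}{\abs{\log\eta}} .
\]
Finally, $\abs{\log\eta}\geq\frac12\log t$ and $m(x_0) = 1 - \kappa^{-2}\abs{Q(\ell x_0)}^2 \geq 0$. As $x_0$ is
arbitrary, the proposition is proved. \qed

\subsection{Proof of Theorem~\ref{thm: main}}

A minimizer $Q = Q_\varepsilon$ is a stable solution. Choose $t_0 > 1$ such that
$C(\log t_0)^{-1/4}\leq 3/4$, where $C$ is the constant of Proposition~\ref{prop: modulus}. For $t\geq t_0$,
we then have $\abs{Q}\geq\kappa/2$ on $\overline\Omega$.

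The remaining step is a topological observation of Canevari \cite{Can}, for which we give a short argument.
Suppose that $Q$ is not maximally biaxial. Since $Q\neq 0$ and $\tr Q^3 = 3\det Q$ in $\Sz$, this means that
$\det Q$ never vanishes on $\overline\Omega$. On the boundary $\det Q = 2s_*^3/27$, so $\det Q > 0$ everywhere
by connectedness. Being traceless, $Q(x)$ then has one positive and two negative eigenvalues. Therefore, its
positive part $Q^+ := \frac12\big(Q + \sqrt{Q^2}\big)$, which depends continuously on $x$, has rank one, and
$Q^+/\tr Q^+$ has the form $n^{\otimes 2}$ with $n\in S^2$. The map
\[
 s_*\left( \frac{Q^+}{\tr Q^+} - \frac13\Id \right) \colon \overline\Omega\to\NN
\]
is continuous and agrees with $g$ on $\partial\Omega$. Thus $g$ is homotopically trivial, and the theorem is
proved. \qed

\begin{remark}
For the Ginzburg-Landau potential on $\R^d$, the computation of Lemma~\ref{lemma: identity} gives the term
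$-(d - 3)mz$ in place of $-2mz$. It has the right sign exactly when $d\geq 3$, in agreement with the existence
of minimizers with vortices for $d = 2$.
\end{remark}

\begin{remark}
The constant $t_0$ can be computed from the proof, but the logarithmic cut-off makes it very large. The
argument does not decide whether isotropic points are absent at all temperatures, as the simulations of
\cite{SS} suggest.
\end{remark}

\end{document}
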